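\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
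\title{Minimal generating sets for semi-invariants and invariants of quivers of dimension at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every quiver and every dimension vector with entries at most two, we find minimal generating sets for the algebra of semi-invariants and for the algebra of invariants over an infinite field of any characteristic. The first set extends Lopatin's result for the dimension vector $(2,\ldots,2)$. The second solves a problem left open in his work; its traces are indexed by a multidegree together with a collection of signs. Decomposability of a trace in the algebra of invariants is decided by a parity count if the characteristic is not two, and is NP-complete in characteristic two.
\end{abstract}

\section{Introduction}\label{sec_intro}

Throughout the paper $\FF$ is an infinite field, with no restriction on its characteristic. Our notation follows~\cite{Lop}.

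Let $\Q=(\Q_0,\Q_1)$ be a quiver with finite sets $\Q_0$ of vertices and $\Q_1$ of arrows. An arrow $a$ has head $a'$ and tail $a''$. For a dimension vector $\n=(n_v)_{v\in\Q_0}$ with positive entries, the groups $GL(\n)=\prod_v GL(n_v)$ and $SL(\n)=\prod_v SL(n_v)$ act on
$$H=H(\Q,\n)=\bigoplus_{a\in\Q_1}\FF^{n_{a'}\times n_{a''}}$$
by $(g\cdot M)_a=g_{a'}M_ag_{a''}^{-1}$. The algebras of {\it invariants} and {\it semi-invariants} are
$$I(\Q,\n)=\FF[H]^{GL(\n)},\qquad SI(\Q,\n)=\FF[H]^{SL(\n)}.$$
We omit $\n$ from the notation when $\n=(2,\ldots,2)$. Both algebras commute with extension of the field, so in proofs $\FF$ may be taken algebraically closed.

Let $X_a$ be the generic matrix of an arrow $a$. The degrees in these matrices define a grading by {\it multidegrees} $\de\in\NN^{\Q_1}$. If $A$ is one of our algebras and $A^+$ is its part of positive degree, put $\ov{A}=A^+/(A^+)^2$. We write $f\equiv f_1$ for equality in $\ov{A}$ and call $f$ {\it decomposable} if $f\equiv0$. A set of homogeneous elements is a minimal generating set of $A$ exactly when it maps onto a basis of $\ov A$ without repetitions.

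A {\it path} is a non-empty word $h=a_1\cdots a_s$ in the arrows with $a_i''=a_{i+1}'$ for $i<s$. It is {\it closed} in $v$ if $a_1'=a_s''=v$. For a closed path, $\deg_v(h)=\#\{i\,|\,a_i'=v\}$ is the number of its visits to $v$, and $h$ is {\it primitive} if it visits no vertex twice. We write $h\sim h_1$ if $h_1$ is a cyclic shift of $h$. We put $X_h=X_{a_1}\cdots X_{a_s}$ and abbreviate $\tr(X_h)$, $\det(X_h)$ to $\tr(h)$, $\det(h)$.

The algebra $I(\Q,\n)$ is generated by the coefficients of the characteristic polynomials of the matrices $X_h$, where $h$ is closed. This is due to Le Bruyn and Procesi~\cite{LBP} in characteristic zero and to Donkin~\cite{Donkin} in general; the relations were described by Zubkov~\cite{Zubkov}. Spanning sets for $SI(\Q,\n)$ were found in~\cite{DW,DZ,SVdB}. Minimal generating sets are known in far fewer cases. For the conjugation invariants of $2\times2$ matrices see~\cite{Sibirskii,Procesi,DKZ}, and for their semi-invariants see~\cite{Domokos}.

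For $\n=(2,\ldots,2)$ semi-invariants are described by means of the quiver $\Q^*$, obtained by adding a reverse arrow $a^*$ for each $a\in\Q_1$. One puts
$$X_{a^*}=-JX_a^TJ,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
as well as $a^{**}=a$ and $(a_1\cdots a_s)^*=a_s^*\cdots a_1^*$. The multidegree $\mdeg(h)$ of a path in $\Q^*$ counts the letters $a$ and $a^*$ together.

\begin{defin}[\cite{Lop}]
A closed path $h$ in $\Q^*$ is a {\it tree path} if no letter is repeated in it and, whenever both $x$ and $x^*$ occur, $h\sim xbx^*c$ for closed paths $b,c$ that have no common vertex.
\end{defin}

Fedotov~\cite{Fedotov} showed that in characteristic zero $SI(\Q)$ is generated by traces of closed paths in $\Q^*$. Lopatin obtained the following result.

\begin{theo}[{\cite[Theorem 2.3]{Lop}}]\label{theo_Lop}
Let $\mathcal S$ be a maximal set of tree paths with pairwise different multidegrees. Then the elements $\det(a)$, $a\in\Q_1$, and $\tr(h)$, $h\in\mathcal S$, generate $SI(\Q)$. If $\Char\FF=2$, this generating set is minimal.
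\end{theo}

For $\Char\FF\neq2$ he obtained a minimal set by keeping only the tree paths that he calls admissible~\cite[Theorem 2.20]{Lop}. For $I(\Q)$ he determined the relations modulo decomposable elements and bounded the degrees of the generators~\cite{LopI,LopII}. He also gave a sufficient condition for indecomposability in characteristic two, and an example showing that indecomposability is not determined by the multidegree~\cite[Section 3]{LopII}. The problem of finding a minimal generating set for $I(\Q)$ is recorded as open in the introduction of~\cite{Lop}, and we know of no later solution.

We determine minimal generating sets of both algebras for all $\Q$ and all $\n$ with entries at most two:
\begin{itemize}
\item for $SI(\Q,\n)$ in Theorem~\ref{theo_SI};
\item for $I(\Q,\n)$ in Theorem~\ref{theo_I2} if $\Char\FF=2$, and in Theorem~\ref{theo_I0} otherwise.
\end{itemize}
The theorem on semi-invariants is derived from the case treated in~\cite{Lop}, after admissibility has been replaced by a condition that can be read directly from the path. The theorems on invariants need new tools: a complete set of sign invariants for closed paths, and a linear functional on a Clifford algebra that detects indecomposable traces.

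Among the consequences are the following.
\begin{itemize}
\item The vectors with entries at most two are exactly those for which the generators of $SI(\Q,\n)$ have pairwise different multidegrees for every quiver (Corollary~\ref{cor_range}).
\item In contrast, a minimal generating set of $I(\Q)$ can have $2^{\#\Q_0-1}$ elements of the same multidegree, and never has more (Corollary~\ref{cor_bound}).
\item Decomposability of a trace in $I(\Q)$ can be tested in polynomial time if $\Char\FF\neq2$, and is NP-complete if $\Char\FF=2$ (Corollary~\ref{cor_NP}).
\end{itemize}
We do not treat the action of $GL(n_v)$ or $SL(n_v)$ with $n_v\geq3$, nor groups that have a factor $GL(2)$ at some vertices and $SL(2)$ at others.

The results are stated in Section~\ref{sec_results}. Section~\ref{sec_SI} deals with semi-invariants. Sections~\ref{sec_relations} and~\ref{sec_Clifford} prepare the study of invariants, which is completed in Sections~\ref{sec_2} and~\ref{sec_not2}. The last two sections contain corollaries and examples. Statements of~\cite{Lop,LopI,LopII} are quoted with the numbering of the arXiv versions.

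\section{Results}\label{sec_results}

From now on $n_v\in\{1,2\}$ for all $v$, unless we say otherwise. A vertex is {\it small} if $n_v=1$ and {\it large} if $n_v=2$.

\subsection{Semi-invariants}

\begin{defin}
Two different vertices $u,v$ {\it cross} in a closed path $h$ if $h$ has four visits, not necessarily consecutive, in the cyclic order $u,v,u,v$. The path $h$ is {\it sparse} if
\begin{itemize}
\item no vertex is visited more than three times;
\item a vertex visited three times crosses no vertex;
\item a vertex visited twice crosses at most one vertex.
\end{itemize}
\end{defin}

Let $\Q^\circ$ consist of the large vertices and the arrows between them. An arrow with exactly one large end is called a {\it leg}. Let $l_1,\ldots,l_r$ be the legs and let $w_i$ be the large end of $l_i$. Define a column vector $u_i$ by $u_i=X_{l_i}$ if $l_i'=w_i$, and $u_i=JX_{l_i}^T$ if $l_i''=w_i$. In both cases $u_i$ transforms as a vector under the factor $SL(2)$ at $w_i$.

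Let $\wt\Q$ be obtained from $\Q^\circ$ by adding an arrow $z_{ij}$ with head $w_i$ and tail $w_j$ for all $1\leq i\leq j\leq r$. The substitution $X_{z_{ij}}\mapsto u_iu_j^TJ$ is equivariant, so it defines a homomorphism
$$\Phi:SI(\wt\Q)\to SI(\Q,\n).$$
For instance, $\Phi(\tr(z_{ij}p))=u_j^TJX_pu_i$ if $p$ is a path in $(\Q^\circ)^*$.

\begin{defin}
A tree path in $\wt\Q^*$ is {\it proper} if its total degree in the arrows $z_{ij}$ is at most one and it is not one of the loops $z_{ii}$, $z_{ii}^*$. If $\Char\FF\neq2$, we require in addition that it be sparse.
\end{defin}

\begin{theo}\label{theo_SI}
Let $\mathcal S$ be a maximal set of proper paths with pairwise different multidegrees. The following elements form a minimal generating set of $SI(\Q,\n)$:
\begin{itemize}
\item the $1\times1$ matrices $X_a$, where both ends of $a$ are small;
\item $\det(a)$, where both ends of $a$ are large;
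\item $\Phi(\tr(h))$, where $h\in\mathcal S$.
\end{itemize}
\end{theo}

\subsection{Signatures}

In the statements on invariants all paths lie in $\Q$. Fix a linear order on $\Q_1$. Let $\de\in\NN^{\Q_1}$ be non-zero and {\it balanced}, that is, $\sum_{x'=v}\de_x=\sum_{x''=v}\de_x$ for all $v$. Recall that such a $\de$ is the multidegree of a closed path if and only if its support is connected. Consider the lexicographically ordered set of {\it letters}
$$\Om=\{(x,i)\,|\,x\in\Q_1,\ 1\leq i\leq\de_x\}.$$
Denote by $\Om_v'$ and $\Om_v''$ the sets of letters with head $v$ and with tail $v$, respectively.

A {\it transition system} of multidegree $\de$ is a permutation $\pi$ of $\Om$ such that $\pi(\Om_v'')=\Om_v'$ for all $v$. Its cycles spell closed paths. We call $\pi$ {\it cyclic} if it has only one cycle. Let $\ep_v(\pi)=\pm1$ be the sign of the bijection $\pi:\Om_v''\to\Om_v'$ of ordered sets; it is $1$ if the sets are empty. For $C\subset\Q_0$ put $\ep_C(\pi)=\prod_{v\in C}\ep_v(\pi)$.

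Let $h$ be a closed path of multidegree $\de$. After the occurrences of each arrow in $h$ have been numbered, $h$ becomes a cyclic transition system $\pi$, which sends each letter to the next one. An arrow $x$ is {\it multiple} if $\de_x\geq2$. A {\it double cycle} of $h$ is a primitive closed path all of whose arrows are multiple. The {\it clusters} of $h$ are the vertex sets of the connected components of the undirected graph formed by the vertices of $h$ and its multiple arrows.

Interchanging the numbers of two occurrences of $x$ multiplies $\ep_{x'}$ and $\ep_{x''}$ by $-1$; for a loop these two changes cancel. Hence $\ep_C(h)=\ep_C(\pi)$ does not depend on the numbering, provided that $C$ is a union of clusters and of vertices not visited by $h$.

\begin{defin}
The {\it signature} of $h$ consists of $\mdeg(h)$ and the signs $\ep_C(h)$ of all its clusters $C$. The path $h$ is {\it thin} if it visits each small vertex at most once.
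\end{defin}

\subsection{Invariants in the case of $\Char\FF=2$}

\begin{defin}\label{def_reducible}
A closed path $h$ of multidegree $\de$ is {\it reducible} if it has a double cycle $a$ such that either $\de=2\mdeg(a)$, or $\de-2\mdeg(a)$ is the multidegree of a closed path $b$ with $\ep_C(b)=\ep_C(h)$ for all clusters $C$ of $h$. Otherwise $h$ is {\it irreducible}.
\end{defin}

The signs $\ep_C(b)$ make sense because every cluster of $b$ lies in a cluster of $h$. Reducibility depends only on the signature.

\begin{theo}\label{theo_I2}
Let $\Char\FF=2$. The invariant $\tr(h)$ is indecomposable in $I(\Q,\n)$ if and only if $h$ is thin and irreducible. A minimal generating set of $I(\Q,\n)$ consists of
\begin{itemize}
\item $\det(a)$, where $a$ ranges over the primitive closed paths that visit only large vertices, taken up to cyclic shift;
\item $\tr(h)$, where $h$ ranges over a maximal set of thin irreducible closed paths with pairwise different signatures.
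\end{itemize}
\end{theo}

No search through paths is needed to find out whether $b$ exists, or which signatures occur. Both questions are answered by the rank of a matrix.

\begin{prop}\label{prop_rank}
Let $\rho$ be a transition system on $N$ letters, regarded as a permutation matrix, and let $\mathcal P$ be a partition of $\Q_0$. Let $A=(A_{ef})_{e,f\in\Om}$ be a generic real skew-symmetric matrix subject to the following linear conditions:
\begin{itemize}
\item $A_{ef}=0$ if the heads of $e$ and $f$ lie in different parts of $\mathcal P$;
\item $\sum_{f\in\Om_v'}A_{ef}=0$ for all $e\in\Om$ and $v\in\Q_0$.
\end{itemize}
A cyclic transition system $\pi$ on $\Om$ with $\ep_C(\pi)=\ep_C(\rho)$ for all $C\in\mathcal P$ exists if and only if
$$\rank\big(1-\rho+A(1+\rho)\big)=N-1.$$
\end{prop}

To apply this to Definition~\ref{def_reducible}, let $\mathcal P$ consist of the clusters of $h$ and the remaining single vertices. For $\rho$ take any transition system of multidegree $\de-2\mdeg(a)$ with the required signs; if there is none, then $b$ does not exist.

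\subsection{Invariants in the case of $\Char\FF\neq2$}

Suppose that $h$ visits every vertex at most three times, and let $a$ be a double cycle of $h$. Delete from $h$ two occurrences of each arrow of $a$. At every vertex of $a$ there remains at most one entering and one leaving letter; join them if they are present. At the other vertices keep the letters joined as they are in $h$. The remaining letters then form several closed paths. Denote their number by $r(h,a)\geq0$.

\begin{defin}
A closed path $h$ is {\it even} if it visits every vertex at most three times and $r(h,a)$ is even for every double cycle $a$ of $h$.
\end{defin}

\begin{theo}\label{theo_I0}
Let $\Char\FF\neq2$. The invariant $\tr(h)$ is indecomposable in $I(\Q,\n)$ if and only if $h$ is thin and even. The elements $\tr(h)$, where $h$ ranges over a maximal set of thin even closed paths with pairwise different signatures, form a minimal generating set of $I(\Q,\n)$.
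\end{theo}

Determinants are not needed here: if $a$ is primitive and visits only large vertices, then $a^2$ is even and $\tr(a^2)\equiv-2\det(a)$.

\section{Generating set for semi-invariants}\label{sec_SI}

We begin with the dimension vector $(2,\ldots,2)$.

\begin{lemma}[{\cite[Lemmas 4.1, 4.2 and 6.2]{Lop}}]\label{lemma_SIrel}
Let $\Char\FF\neq2$, and let $a,b,c,d$ be paths in $\Q^*$ closed in $v$. In $\ov{SI(\Q)}$ we have:
\begin{enumerate}
\item[a)] $\tr(a^*b)\equiv-\tr(ab)$ and $\tr(abcd)\equiv0$;
\item[b)] $\tr(abc)\equiv0$ if $a$ and $b$ have a common vertex other than $v$;
\item[c)] $\tr(ab)\equiv0$ if $a=a_1a_2a_3$ and $b=b_1b_2b_3$ for paths $a_i,b_i$ with the same head $(i=1,2,3)$.
\end{enumerate}
\end{lemma}

The next statement is the form of \cite[Theorem 2.20]{Lop} that we need. Its proof develops the idea, used in \cite[Section 6]{Lop}, of substituting anticommuting traceless matrices.

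\begin{prop}\label{prop_sparse}
Let $\Char\FF\neq2$ and let $h$ be a tree path. Then $\tr(h)$ is indecomposable in $SI(\Q)$ if and only if $h$ is sparse.
\end{prop}

\begin{proof}
The visits to a vertex $v$ cut $h$ into closed paths, which we call the {\it segments} of $v$. A vertex crosses $v$ exactly when it is different from $v$ and lies on two of these segments.

Suppose that $h$ is not sparse. If some vertex is visited four or more times, apply part a) of Lemma~\ref{lemma_SIrel}. If a vertex visited three times crosses another vertex, apply part b). Otherwise some vertex has two segments $a,b$ that both pass through two further vertices. Replacing $a$ by $a^*$ if necessary, we may assume that they do so in the same order, and part c) applies. In every case $\tr(h)\equiv0$.

Now let $h$ be sparse. We regard its letters as the edges of an undirected graph, so that $x$ and $x^*$ give parallel edges.

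{\it Step 1.} We construct a map $\la$ from the edges to $\FF_2^2$, extended additively to sets of edges, such that
\begin{enumerate}
\item[(i)] $\la(h)=0$, and $\la(s)\neq0$ for each segment $s$ of a vertex visited more than once;
\item[(ii)] $\la$ takes different values on the segments of two crossing vertices;
\item[(iii)] $\la(x)=\la(x^*)$ whenever both letters occur.
\end{enumerate}
Omit one segment for each vertex. The remaining segments and $h$ are linearly independent in the $\FF_2$-space spanned by the edges. Indeed, given a linear relation, compare the coefficients of two consecutive edges of $h$ that meet at $v$. This shows that adjacent segments of $v$ have equal coefficients, and the omitted segment has coefficient zero.

We may therefore put $\la(h)=0$ and prescribe any values with sum zero on the segments of each vertex. Two segments receive the same non-zero value, and three segments receive the three non-zero values. In either case the non-zero value on one chosen segment is arbitrary. Crossing vertices form disjoint pairs, so (ii) can be arranged.

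Suppose that $h\sim xbx^*c$. Then $xbx^*$ is a segment of $x'$ and $x^*cx$ is a segment of $x''$. Condition (iii) says that $\la$ takes the same value on these two segments. The vertices $x'$ and $x''$ cross no vertex, by sparseness and because $b,c$ are disjoint. Moreover, the arrows $x$ of this kind form a forest. So (iii) can be arranged by choosing the values successively, starting from a root of each tree.

{\it Step 2.} We claim that every partition of the edges into two or more closed trails contains a trail on which $\la$ is non-zero. A partition into closed trails is given by a pairing $T$ of the half-edges at every vertex. Assume that $\la$ vanishes on all trails of $T$.

Let $v$ be visited more than once and cross no vertex. Each segment of $v$ is attached to the rest of the graph only by its two end half-edges. If $T$ paired these two, the segment would be a union of trails, contrary to (i). Hence $T$ does not pair them.

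Let $u$ and $v$ cross. They cut $h$ into four consecutive strands $p_1,\ldots,p_4$. A third vertex lying on two strands would cross $u$ or $v$, so each strand is attached to the rest of the graph only by its two end half-edges. The value of $\la$ on a union of two strands is one of
$$\la(p_1p_2),\qquad\la(p_2p_3),\qquad\la(p_1p_2)+\la(p_2p_3),$$
and all three are non-zero. Hence $T$ pairs the strands differently at $u$ and at $v$.

Now pass from the pairing given by $h$ to $T$, changing one non-crossing vertex or one crossing pair at a time. Suppose that before a change we have a single closed trail. It runs through each segment or strand concerned in one piece. The new pairing joins either at most three segments, none of them to itself, or four strands, paired differently at their two ends. In both cases the result is again a single trail. Thus $T$ has only one trail, which proves the claim.

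{\it Step 3.} The group $SL(2,\FF)$ contains the quaternion group of order $8$, whose quotient by $\pm1$ is $\FF_2^2$. By (iii), we can substitute for each $X_x$ occurring in $h$ an element of this group lying over the value of $\la$ on $x$ or $x^*$. Then $X_{x^*}=X_x^{-1}$ lies over the same value. The trace of a closed trail $c$ becomes $\pm2$ if $\la(c)=0$, and $0$ otherwise. In particular, $\tr(h)$ does not vanish at this point.

By Theorem~\ref{theo_Lop} and the identity $2\det(x)=\tr(xx^*)$, a decomposable element of multidegree $\mdeg(h)$ is a linear combination of products of two or more traces. By Step 2 each such product vanishes at our point. Hence $\tr(h)\not\equiv0$.
\end{proof}

We return to an arbitrary $\n$. The arrows with two small ends only contribute polynomial variables to $SI(\Q,\n)$, so we assume that there are none.

\begin{lemma}\label{lemma_onto}
The homomorphism $\Phi$ is surjective, and every multihomogeneous semi-invariant has even total degree in the legs.
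\end{lemma}

\begin{proof}
Let $\mathrm{diag}(t,t^{-1})$ act at all large vertices simultaneously. The entries of the matrices of $\Q^\circ$ have even weights, and the entries of the $u_i$ have weights $\pm1$. This gives the second assertion.

Let $f$ be a multihomogeneous semi-invariant of degree $k\geq2$ in $u_i$. Add a new leg at $w_i$ with vector $\bar u$. The substitution $\bar u=u_i$ maps the polynomials of degree $(k-1,1)$ in $(u_i,\bar u)$ onto the polynomials of degree $k$ in $u_i$. Its kernel consists of the multiples of $u_i^TJ\bar u$. As an $SL(\n)$-module, this kernel is therefore isomorphic to a direct summand of $\FF[H]$. The module $\FF[H]$ has a good filtration~\cite{Donkin}, so its first cohomology vanishes~\cite[II.4.13]{Jantzen}. It follows that $f$ lifts to a semi-invariant of degree $(k-1,1)$ in $(u_i,\bar u)$.

Repeating this, we obtain $f$ from a semi-invariant that is multilinear in an even number of copies of the vectors $u_i$. Group these copies in pairs. Bilinear forms in a pair $(u,\bar u)$ correspond bijectively and equivariantly to linear forms in a $2\times2$ matrix $Z$, by means of $Z=u\bar u^TJ$. So we get a semi-invariant in the matrices of $\Q^\circ$ and several matrices $Z$. If $Z$ comes from copies of $u_i$ and $u_j$, ordered so that $i\leq j$, replace it by $X_{z_{ij}}$. The result is a preimage of $f$.
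\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_SI}]
Apply Theorem~\ref{theo_Lop} to $\wt\Q$. The determinants of the arrows are clearly indecomposable. Since the set in that theorem can be chosen to contain any given tree path $h$, the component of $\ov{SI(\wt\Q)}$ of multidegree $\mdeg(h)$ is spanned by $\tr(h)$. Together with Proposition~\ref{prop_sparse}, this gives a basis of $\ov{SI(\wt\Q)}$. It consists of the determinants of the arrows and the traces of a maximal set of tree paths with different multidegrees, where only sparse paths are allowed if $\Char\FF\neq2$.

Put $R=SI(\Q,\n)$ and $R_0=SI(\Q^\circ)$. We have $\Phi(\det(z_{ij}))=0$ and $\Phi(X_{z_{ij}^*})=-u_ju_i^TJ$. If a closed path has degree $k\geq1$ in the arrows $z_{ij}$, then the image of its trace is, up to sign, a product of $k$ semi-invariants of the form $u_j^TJX_pu_i$, where $p$ may be empty. By Lemma~\ref{lemma_onto}, $R$ is generated in degrees $0$ and $2$ with respect to the legs, and has no elements of degree $1$ in the legs. Hence
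$$\ov R=\ov{R_0}\oplus\bigoplus_{i\leq j}R_{ij}/R_0^+R_{ij},$$
where $R_{ij}$ is the part of $R$ that has the same degrees in the legs as the entries of $u_iu_j^T$.

Let $M_{ij}$ be the part of $SI(\wt\Q)$ that is linear in $X_{z_{ij}}$ and does not involve the other new arrows. The corresponding part of $\ov{SI(\wt\Q)}$ is $M_{ij}/R_0^+M_{ij}$, and $\Phi$ maps $M_{ij}$ onto $R_{ij}$. For $i<j$ the values of $u_iu_j^TJ$ span all $2\times2$ matrices, so this map is bijective. For $i=j$ they span the traceless matrices, in any characteristic, so the kernel is $R_0\tr(z_{ii})$. Thus a basis of $R_{ij}/R_0^+R_{ij}$ is the image of our basis of $M_{ij}/R_0^+M_{ij}$, with $\tr(z_{ii})$ removed if $i=j$. This is the assertion of the theorem.
\end{proof}

\section{Some relations for invariants}\label{sec_relations}

First we dispose of the small vertices. Call a balanced multidegree $\de$ {\it thin} if $\sum_{x'=v}\de_x\leq1$ for every small vertex $v$.

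\begin{lemma}\label{lemma_thin}
The component $\ov{I(\Q,\n)}_\de$ is zero unless $\de$ is thin. For thin $\de$ there is an isomorphism $\ov{I(\Q)}_\de\to\ov{I(\Q,\n)}_\de$ that takes the trace and the determinant of a closed path to the trace and the determinant of the same path.
\end{lemma}

\begin{proof}
The trace of a path that visits a small vertex twice is a product of two traces. If a path is closed in a large vertex and passes through a small one, its determinant is zero. Donkin's theorem now gives the first assertion.

Padding matrices with zeros embeds $H(\Q,\n)$ in $H(\Q,(2,\ldots,2))$. By Donkin's theorem, restriction maps $I(\Q)$ onto $I(\Q,\n)$. To see that it is injective in a thin multidegree $\de$, lower the dimension at one vertex $v$ at a time. Let $f$ be an invariant of multidegree $\de$. If $v$ is not in the support of $\de$, nothing changes. If the support has a loop $x$ at $v$, then $f=\tr(x)f_0$ with $f_0$ independent of $X_x$, and injectivity is clear.

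Otherwise the support has one arrow $x$ with tail $v$ and one arrow $y$ with head $v$, and $\de_x=\de_y=1$. Writing $f$ in Donkin's generators, we get $f=\tr(X_xX_yP)$ with $P$ independent of $X_x$ and $X_y$. After restriction $X_xX_y$ runs over all matrices of rank at most one. These span all matrices, so the restriction of $f$ vanishes only if $P=0$.

Every balanced multidegree below a thin one is thin. Hence restriction also identifies the decomposable elements of multidegree $\de$.
\end{proof}

It therefore suffices to prove Theorems~\ref{theo_I2} and~\ref{theo_I0} for $\n=(2,\ldots,2)$. We rely on the following consequence of Zubkov's theorem.

\begin{lemma}[{\cite[Lemma 4.1]{LopI}}]\label{lemma_pres}
The vector space $\ov{I(\Q)}$ has a presentation with generators $\tr(h)$ and $\det(h)$, where $h$ is a closed path up to cyclic shift, and relations
$$\tr(abc)\equiv-\tr(acb),\quad \tr(a^2b)\equiv0,\quad \tr(a^2)\equiv-2\det(a),\quad \det(ab)\equiv0,$$
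where $a,b,c$ are paths closed in a common vertex.
\end{lemma}

We call the transformation $abc\to acb$ of cyclic words a {\it switch}. Let $\pi$ be the transition system of $abc$, let $e_1,e_2,e_3$ be the first letters of $a,b,c$, and put $t=(e_1\,e_2\,e_3)$. Then
\begin{equation}\label{eq_switch}
t\pi\text{ spells }acb,\qquad t^2\pi\text{ has the three cycles }a,\ b,\ c.
\end{equation}
All transition systems on $\Om$ have the form $k\pi$ with $k=(k_v)\in\prod_v\Sym(\Om_v')$, and $\ep_v(k\pi)=\sgn(k_v)\ep_v(\pi)$. So the systems with the same signs $\ep_v$ as $\pi$ form the coset $K\pi$, where
$$K=\prod_v\Alt(\Om_v').$$

The next lemma is in the spirit of the theorems of Kotzig~\cite{Kotzig} and Pevzner~\cite{Pevzner} on transformations of Euler circuits. The moves used there connect all circuits, whereas switches leave some invariants.

\begin{lemma}\label{lemma_switch}
\begin{enumerate}
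\item[a)] Cyclic transition systems $\pi,\rho$ are connected by switches if and only if $\rho\in K\pi$.
\item[b)] Closed paths are connected by switches and cyclic shifts if and only if they have the same signature.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts necessity follows from~\eqref{eq_switch}.

a) Regard the letters as distinct arrows and use induction on their number. If $\#\Om_v'\leq2$ for all $v$, then $K$ is trivial. Otherwise choose $v$ with $k=\#\Om_v'\geq3$ and a letter $e\in\Om_v''$. Write $\pi$ as $b_1\cdots b_k$, where the $b_i$ are closed in $v$ and $b_1$ ends in $e$. For $3\leq j\leq k$ the switch
$$b_1\cdot(b_2\cdots b_{j-1})\cdot(b_j\cdots b_k)\to b_1\cdot(b_j\cdots b_k)\cdot(b_2\cdots b_{j-1})$$
makes the first letter of $b_j$ follow $e$. Thus, with at most one switch, the successor of $e$ can be made any of $k-1$ elements of $\Om_v'$. The same is true for $\rho$. Since $2(k-1)>k$, we may assume that $\pi(e)=\rho(e)=f$. Here $f\neq e$, because $\pi$ is cyclic.

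Replace the two letters $e,f$ by a single arrow $ef$. We obtain cyclic transition systems $\pi_1,\rho_1$ on fewer letters. The permutation $\rho\pi^{-1}$ fixes $f$. If the new arrow is identified with $e$, then $\rho_1\pi_1^{-1}$ is the restriction of $\rho\pi^{-1}$ to $\Om\setminus\{f\}$, so it is still even at every vertex. By induction $\pi_1$ and $\rho_1$ are connected by switches, and these give switches connecting $\pi$ and $\rho$.

b) Number the letters of the two paths. In each cluster the signs $\ep_v$ of the two systems differ at an even number of vertices. Renumbering allows us to change the signs at the two ends of any multiple arrow. As each cluster is connected, we can make all signs agree and apply a).
\end{proof}

Note also that $\rho\pi^{-1}$ is an even permutation whenever $\pi$ and $\rho$ are both cyclic. Hence
\begin{equation}\label{eq_total}
\ep_{\Q_0}(h)\text{ depends only on }\mdeg(h).
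\end{equation}

\section{A functional on the Clifford algebra}\label{sec_Clifford}

Let $\Om$ be a set of $N$ elements, regarded as an orthonormal basis of $\RR^\Om$, and let $W\subset\RR^\Om$ be the hyperplane of vectors with coordinate sum zero. Denote by $\Cl(W)$ the Clifford algebra with the relations $w^2=(w,w)$. Recall that the group generated in $\Cl(W)$ by $-1$ and the unit vectors maps onto $O(W)$ with kernel $\pm1$, a unit vector $w$ going to the reflection in $w^\perp$. The two preimages of $p\in O(W)$ are called its {\it lifts}. We have $\Sym(\Om)\subset O(W)$, and $(e-f)/\sqrt2$ is a lift of the transposition $(e\,f)$.

Choose an orthonormal basis $f_1,\ldots,f_{N-1}$ of $W$. For $\xi\in\Cl(W)$ let $\tau(\xi)$ be the coefficient of $f_1\cdots f_{N-1}$ in the expansion of $\xi$ in the monomial basis. A change of orthonormal basis multiplies $\tau$ by its determinant. Each $g\in O(W)$ extends to an automorphism $\theta_g$ of $\Cl(W)$, which takes lifts of $p$ to lifts of $gpg^{-1}$ and satisfies
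\begin{equation}\label{eq_theta}
\tau\circ\theta_g=\det(g)\,\tau.
\end{equation}
For a permutation $g$ we have $\det(g)=\sgn(g)$.

The following fact is classical. For permutations it underlies Schur's computation of the basic spin character~\cite{Schur}.

\begin{lemma}\label{lemma_top}
Let $\wt p$ be a lift of $p\in O(W)$. Then $\tau(\wt p)\neq0$ if and only if $p$ fixes no non-zero vector of $W$. For a permutation this means that it has exactly one cycle.
\end{lemma}

\begin{proof}
In a suitable orthonormal basis, $p$ rotates the planes $\langle f_{2i-1},f_{2i}\rangle$ through angles $\varphi_i\in(0,\pi)$, negates some further basis vectors $f_j$, and fixes the others. Then
$$\wt p=\pm\prod_i\Big(\cos\frac{\varphi_i}2\pm\sin\frac{\varphi_i}2\,f_{2i-1}f_{2i}\Big)\prod_jf_j.$$
This expression contains the top monomial exactly when no basis vector is fixed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_rank}]
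For $C\in\mathcal P$ let $W_C\subset W$ be spanned by the vectors $e-f$, where $e,f\in\Om_v'$ and $v\in C$. These subspaces are mutually orthogonal. Put $G=\prod_CSO(W_C)$, acting trivially on the orthogonal complement of their sum. Let $K_{\mathcal P}$ be the group of those $k\in\prod_v\Sym(\Om_v')$ for which $\prod_{v\in C}\sgn(k_v)=1$ for all $C$. Then $K_{\mathcal P}\subset G$, and we are asking whether $K_{\mathcal P}\rho$ contains a cyclic system.

The linear span $B$ of the lifts of elements of $K_{\mathcal P}$ is a subalgebra of $\Cl(W)$. It contains the product of any two of the above spanning vectors of $W_C$, and hence the product of any two vectors of $W_C$. Therefore $B$ contains all lifts of elements of $G$. Consequently, the linear form $\xi\mapsto\tau(\xi\wt\rho)$ is non-zero on a lift of some element of $G$ if and only if it is non-zero on a lift of some element of $K_{\mathcal P}$. By Lemma~\ref{lemma_top}, the required $\pi$ exists if and only if $\rank(1-g\rho)=N-1$ on $\RR^\Om$ for some $g\in G$.

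This rank never exceeds $N-1$, since $g\rho$ fixes $\sum_{e\in\Om}e$. The matrices $A$ satisfying the conditions of the proposition form the Lie algebra of $G$, and their Cayley transforms $g=(1+A)^{-1}(1-A)$ are dense in $G$. It remains to note that
$$(1+A)(1-g\rho)=1-\rho+A(1+\rho).\qedhere$$
\end{proof}

\section{The case of $\Char\FF=2$}\label{sec_2}

\begin{lemma}\label{lemma_square}
A closed path $h$ is reducible if and only if switches and cyclic shifts transform it into a path $a^2$ or $a^2b$, where $a,b$ are closed in a common vertex.
\end{lemma}

\begin{proof}
We first show that $a$ can be taken primitive. Otherwise $a=xcy$, where $c$ is a primitive closed path and at most one of the words $x,y$ is empty. Allowing $b$ to be empty, we have
$$a^2b\sim c\cdot yx\cdot cybx\ \to\ c\cdot cybx\cdot yx,$$
and the last path begins with $c^2$.

Now let $a$ be primitive and let $b$ be closed in the same vertex. We claim that
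\begin{equation}\label{eq_aab}
\ep_C(a^2b)=\ep_C(b)\quad\text{for every cluster $C$ of }a^2b.
\end{equation}
Number the occurrences of each arrow $x$ of $a$ so that the two copies of $a$ receive the last two numbers, always in the same order. Let $\sigma$ be the transition system with the three cycles $a,a,b$. At a vertex $v$ of $a$, the bijection $\sigma:\Om_v''\to\Om_v'$ is obtained from that of $b$ by adding two adjacent letters, which are mapped in order to two adjacent letters. This does not affect the sign. So $\ep_v(\sigma)=\ep_v(b)$ for all $v$. By~\eqref{eq_switch}, the system of $a^2b$ lies in $K\sigma$, and~\eqref{eq_aab} follows.

If $h$ can be transformed into $a^2$ or $a^2b$, it is reducible by~\eqref{eq_aab} and Lemma~\ref{lemma_switch}. Conversely, let $h$ be reducible. If $\mdeg(h)=2\mdeg(a)$, then $h\sim a^2$. Otherwise the paths $a,b$ of Definition~\ref{def_reducible} have a common vertex, because the support of $h$ is connected. Shift both so that they are closed in this vertex. Then $a^2b$ has the signature of $h$ by~\eqref{eq_aab}, and Lemma~\ref{lemma_switch} applies.
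\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_I2}]
By Lemma~\ref{lemma_thin} we may assume that $\n=(2,\ldots,2)$. In characteristic two no relation of Lemma~\ref{lemma_pres} involves both a trace and a determinant. The relations on determinants say precisely that $\det(a)\equiv0$ if $a$ is not primitive. The relations on traces identify paths that differ by a switch and annihilate the paths $a^2$ and $a^2b$.

So $\ov{I(\Q)}$ has a basis consisting of the determinants of the primitive closed paths and of one trace for each class under switches that contains no path $a^2$ or $a^2b$. By Lemmas~\ref{lemma_switch} and~\ref{lemma_square}, these classes correspond bijectively to the signatures of irreducible paths.
\end{proof}

\section{The case of $\Char\FF\neq2$}\label{sec_not2}

In this section $\Char\FF\neq2$ and $\n=(2,\ldots,2)$.

\begin{lemma}\label{lemma_only}
The space $\ov{I(\Q)}$ has a presentation with generators $\tr(h)$, where $h$ is a closed path up to cyclic shift, and relations $\tr(abc)\equiv-\tr(acb)$. If $h$ visits some vertex four or more times, then $\tr(h)\equiv0$.
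\end{lemma}

\begin{proof}
In Lemma~\ref{lemma_pres} eliminate the determinants by means of $\det(a)\equiv-\frac12\tr(a^2)$. We have to derive $\tr(a^2b)\equiv0$ and $\tr(abab)\equiv0$ from switches. The first relation follows from $a\cdot a\cdot b\to aba\sim a^2b$, and the second from $a\cdot ba\cdot b\to abba\sim a^2b^2$. Finally, as in~\cite{LopI}, the three switches
$$a\cdot b\cdot cd\ \to\ ac\cdot d\cdot b\ \to\ acbd\sim da\cdot c\cdot b\ \to\ dabc$$
show that $\tr(abcd)\equiv-\tr(abcd)$.
\end{proof}

Fix a closed path $h$ of multidegree $\de$ that visits every vertex at most three times. Number its letters, and let $\pi$ be the resulting transition system. We shall attach to the systems in $K\pi$ real numbers that change sign under every switch.

If $\Om_v'=\{e_1,e_2,e_3\}$, put $w_1=(e_1-e_2)/\sqrt2$, $w_2=(e_2-e_3)/\sqrt2$ and $\wt t_v=w_1w_2$. This element is a lift of a generator of $\Alt(\Om_v')$. Since $\wt t_v^{\,-1}=w_2w_1$ and $w_1w_2+w_2w_1=-1$, we have
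\begin{equation}\label{eq_three}
1+\wt t_v+\wt t_v^{\,2}=0,\qquad \wt t_v^{\,3}=1.
\end{equation}
The elements $\wt t_v$ for different $v$ commute, being even elements built from mutually orthogonal vectors. So they generate a group that maps isomorphically onto $K$. Denote its element over $k\in K$ by $\wt k$; it is the only lift of $k$ whose cube is $1$.

Fix a lift $\wt\pi$. For $\rho=k\pi\in K\pi$ put
$$\wt\rho=\wt k\,\wt\pi,\qquad s(\rho)=\tau(\wt\rho).$$
By Lemma~\ref{lemma_top}, $s(\rho)\neq0$ exactly when $\rho$ is cyclic. Let $\rho\to t\rho$ be a switch. Then $s(\rho)+s(t\rho)+s(t^2\rho)=0$ by~\eqref{eq_three}, and $s(t^2\rho)=0$ by~\eqref{eq_switch}. Thus
\begin{equation}\label{eq_flip}
s(t\rho)=-s(\rho).
\end{equation}
By Lemma~\ref{lemma_switch}, $s(\rho)=\pm s(\pi)$ for all cyclic $\rho\in K\pi$.

It remains to take account of renumbering. Let $\Gamma\subset\Sym(\Om)$ be the product, over all arrows $x$, of the symmetric groups on the letters $(x,i)$. Two cyclic systems spell the same cyclic word if and only if they are conjugate under $\Gamma$. Conjugation by $g=(g_x)\in\Gamma$ multiplies $\ep_v$ by
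\begin{equation}\label{eq_renumber}
\prod_{x'=v}\sgn(g_x)\prod_{x''=v}\sgn(g_x).
\end{equation}
Let $\Gamma_0$ be the subgroup on which all the products~\eqref{eq_renumber} equal $1$. It acts on $K\pi$ by conjugation.

Let $g\in\Gamma_0$. Then $g$ normalizes $K$, and $\theta_g(\wt k)$ is the lift of $gkg^{-1}$ whose cube is $1$. Hence there is a sign $\kappa(g)$, independent of $\rho\in K\pi$, such that
$$\theta_g(\wt\rho)=\kappa(g)\,\wt{g\rho g^{-1}}.$$
Applying $\tau$ and using~\eqref{eq_theta}, we obtain
\begin{equation}\label{eq_chi}
s(g\rho g^{-1})=\chi(g)s(\rho),\qquad\text{where }\chi(g)=\kappa(g)\sgn(g).
\end{equation}
Since $s$ is not identically zero, $\chi:\Gamma_0\to\{\pm1\}$ is a homomorphism.

\begin{lemma}\label{lemma_chi}
The invariant $\tr(h)$ is indecomposable if and only if $\chi$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $\chi(g)=-1$. By Lemma~\ref{lemma_switch}, the systems $\pi$ and $g\pi g^{-1}$ are connected by switches. The number of these switches is odd by~\eqref{eq_flip} and~\eqref{eq_chi}. Both systems spell $h$, so $\tr(h)\equiv-\tr(h)$ and $\tr(h)\equiv0$.

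Suppose that $\chi$ is trivial. A closed path $h_1$ with the signature of $h$ can be numbered so that its system $\pi_1$ lies in $K\pi$. Two such systems are conjugate under $\Gamma_0$. Hence the sign $s(\pi_1)/s(\pi)=\pm1$ depends only on the cyclic word $h_1$. Assign this element of $\FF$ to $\tr(h_1)$, and assign zero to the traces of paths of all other signatures. By~\eqref{eq_flip}, this assignment respects the relations of Lemma~\ref{lemma_only}. It thus defines a linear form on $\ov{I(\Q)}$ that takes the value $1$ on $\tr(h)$.
\end{proof}

For a double cycle $a$ of $h$, let $g_a\in\Gamma_0$ be the product of the transpositions of $(x,1)$ and $(x,2)$ over all arrows $x$ of $a$.

\begin{lemma}\label{lemma_even}
The double cycles of $h$, taken up to cyclic shift, are pairwise disjoint. We have $\chi(g_a)=(-1)^{r(h,a)}$, and $\chi$ is trivial if and only if $h$ is even.
\end{lemma}

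\begin{proof}
Since $\deg_v(h)\leq3$, each vertex is the head of at most one multiple arrow and the tail of at most one. So the multiple arrows form disjoint directed paths and cycles, and the cycles are the double cycles of $h$. By~\eqref{eq_renumber}, an element $g\in\Gamma$ lies in $\Gamma_0$ exactly when $\sgn(g_x)$ equals $1$ along each of the paths and is constant along each of the cycles. Therefore $\Gamma_0$ is generated by the $g_a$ and by elements of order three. The latter lie in the kernel of $\chi$, so it suffices to compute $\chi(g_a)$.

Let $a$ have $m$ arrows and put $g=g_a$, so that $\sgn(g)=(-1)^m$. Let $F$ be the set of the $2m$ letters moved by $g$. We define a system $\rho\in K\pi$ as follows. At the vertices outside $a$ it agrees with $\pi$. At a vertex $v$ of $a$ it maps the two-element set $F\cap\Om_v''$ onto $F\cap\Om_v'$, and it maps the remaining letter of $\Om_v''$, if there is one, to the remaining letter of $\Om_v'$. Of the two possibilities we choose the one with $\ep_v(\rho)=\ep_v(\pi)$.

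The system $\rho$ preserves $F$ and commutes with $g$, so $\theta_g(\wt\rho)=\kappa(g)\wt\rho$. On $\Om\setminus F$ it has $r(h,a)$ cycles. On $F$ it has either one cycle of length $2m$, or two cycles of length $m$ interchanged by $g$. The total number of its cycles is odd, because $\rho$ has the same parity as $\pi$. Hence the first case occurs if $r(h,a)$ is even, and the second if it is odd.

Write $\wt\rho=\alpha\beta$, where $\alpha$ is a lift of $\rho|_F$ and $\beta$ is a lift of $\rho|_{\Om\setminus F}$. Up to sign, $\beta$ is a product of vectors supported outside $F$. So $\theta_g(\beta)=\beta$ and $\theta_g(\alpha)=\kappa(g)\alpha$.

In the first case consider the functional $\tau_F$ constructed from the set $F$ in place of $\Om$. By Lemma~\ref{lemma_top} we have $\tau_F(\alpha)\neq0$, and~\eqref{eq_theta} gives $\kappa(g)=(-1)^m$. Thus $\chi(g)=1$.

In the second case $\alpha=\pm\gamma\,\theta_g(\gamma)$, where $\gamma$ is a lift of one of the two cycles. We may take $\gamma$ to be a product of $m-1$ vectors supported on that cycle. These vectors anticommute with their images under $g$, and $\theta_g^2=1$. Hence $\kappa(g)=(-1)^{(m-1)^2}=(-1)^{m-1}$, and $\chi(g)=-1$.
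\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_I0}]
By Lemma~\ref{lemma_thin} we may assume that $\n=(2,\ldots,2)$. Lemmas~\ref{lemma_only} and~\ref{lemma_switch} show that $\ov{I(\Q)}$ is a direct sum over the signatures, each summand being spanned by the trace of any one path of that signature. By Lemmas~\ref{lemma_only}, \ref{lemma_chi} and~\ref{lemma_even}, this trace is non-zero in $\ov{I(\Q)}$ exactly when the path is even.
\end{proof}

\section{Corollaries}\label{sec_cor}

\begin{cor}\label{cor_range}
Fix a set of vertices and an arbitrary dimension vector $\n$ on it. The following conditions are equivalent:
\begin{enumerate}
\item[a)] for every quiver $\Q$ on this set, $SI(\Q,\n)$ is generated by multihomogeneous elements of pairwise different multidegrees;
\item[b)] all entries of $\n$ are at most two.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{theo_SI} shows that b) implies a). Suppose that $n_v\geq3$, and let the only arrows of $\Q$ be three loops $a,b,c$ at $v$. Then $SI(\Q,\n)=I(\Q,\n)$. Substitute for $(X_a,X_b,X_c)$ the triples of matrix units $(E_{12},E_{23},E_{31})$ and $(E_{12},E_{31},E_{23})$. At both points the traces of single arrows and of products of two arrows vanish, while $(\tr(abc),\tr(acb))$ takes the values $(1,0)$ and $(0,1)$. So $\tr(abc)$ and $\tr(acb)$ are linearly independent modulo decomposable elements.
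\end{proof}

\begin{cor}\label{cor_bound}
Let $k=\#\Q_0$. Every multihomogeneous component of $\ov{I(\Q,\n)}$ has dimension at most $2^{k-1}$. This bound is attained for every $k$ and every field.
\end{cor}

\begin{proof}
By~\eqref{eq_total}, there are at most $2^{k-1}$ signatures of a given multidegree. A determinant $\det(a)$ from Theorem~\ref{theo_I2} is the only generator of its multidegree, since $a^2$ is reducible. This proves the bound.

Now take a directed cycle on $k$ large vertices and replace each arrow by two parallel arrows. Up to cyclic shift there are $2^{k-1}$ closed paths of multidegree $(1,\ldots,1)$. They have no double cycles and visit each vertex twice, so they are irreducible and even. Their signatures are different, because here the signs $\ep_v$ determine the transition system.
\end{proof}

\begin{cor}\label{cor_NP}
Fix $\FF$, and consider the problem of deciding, for a quiver $\Q$ and a closed path $h$, whether $\tr(h)$ is decomposable in $I(\Q)$. It is solvable in polynomial time if $\Char\FF\neq2$, and it is NP-complete if $\Char\FF=2$.
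\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{theo_I0}, since the double cycles that have to be examined are disjoint. Let $\Char\FF=2$. The paths $a,b$ of Definition~\ref{def_reducible} form a certificate, so the problem is in NP. We reduce 3-SAT to it.

Given a formula in variables $p_1,\ldots,p_k$, take vertices $s_i$, $i\in\mathbb Z/k\mathbb Z$, and one further vertex for each occurrence of a literal in a clause. For $y\in\{p_i,\neg p_i\}$ draw a directed path $P_y$ from $s_{i-1}$ to $s_i$ whose inner vertices are the occurrences of $y$. For each clause draw a directed cycle through the vertices of its literals. Let $\de$ be $2$ on the arrows of the paths $P_y$ and $1$ on the arrows of the clause cycles. It is balanced with connected support, so a closed path $h$ of multidegree $\de$ can be found in polynomial time.

The path $h$ has only one cluster. By~\eqref{eq_total} and~\eqref{eq_aab}, the condition on signs in Definition~\ref{def_reducible} holds automatically. Thus $h$ is reducible if and only if $\de-2\mdeg(a)$ has connected support for some double cycle $a$.

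A double cycle consists of one of the paths $P_{p_i}$, $P_{\neg p_i}$ for each $i$. Declare the corresponding literals false; in this way the double cycles correspond bijectively to the truth assignments. The support of $\de-2\mdeg(a)$ consists of the clause cycles and of the cycle formed by the paths of the true literals. It is connected exactly when every clause contains a true literal. By Theorem~\ref{theo_I2}, $\tr(h)\equiv0$ if and only if the formula is satisfiable.
\end{proof}

Our theorems also cover framed quivers with framing spaces of any dimension.

\begin{cor}
Let $\n$ be arbitrary, and let $U\subset\Q_0$ be a set of vertices with $n_v\leq2$ for $v\in U$. Then Theorems~\ref{theo_SI}, \ref{theo_I2} and~\ref{theo_I0} give minimal generating sets for the invariants of $\prod_{v\in U}SL(n_v)$ and of $\prod_{v\in U}GL(n_v)$ on $H(\Q,\n)$.
\end{cor}

\begin{proof}
We use the device of Crawley-Boevey~\cite{CB}. Cut the matrices into rows and columns at the vertices outside $U$, and attach all the resulting ends of arrows to a single new small vertex. The space $H$ is unchanged. The factor $SL(1)$ at the new vertex is trivial. The factor $GL(1)$ does not enlarge the image of the group in $GL(H)$, because a scalar applied at all vertices simultaneously acts trivially.
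\end{proof}

\section{Examples}\label{sec_ex}

\subsection{Trees with legs}

Suppose that the underlying graph of $\Q^\circ$ is a tree, and that $\Q$ has $r$ legs and no arrows between small vertices. A closed path in $(\Q^\circ)^*$ contains a subword $yy^*$, which cannot occur in a tree path. Hence every proper path involves some $z_{ij}$. It cannot have the form $xbx^*c$ either, because one of $b,c$ would lie in $(\Q^\circ)^*$. So it is the unique cycle created by an arrow $z_{ij}$ with $i<j$.

By Theorem~\ref{theo_SI}, in every characteristic $SI(\Q,\n)$ is minimally generated by the determinants of the arrows of $\Q^\circ$ and the $\binom r2$ elements
$$u_j^TJX_{p_{ij}}u_i,\qquad i<j,$$
where $p_{ij}$ is the shortest, possibly empty, path in $(\Q^\circ)^*$ with head $w_j$ and tail $w_i$.

\subsection{Cycles with loops}

Let $a=x_1\cdots x_k$ be a primitive closed path through large vertices, and let $y_i$ be a further loop at $x_i'$. Consider
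$$h=x_1\cdots x_k\cdot y_1x_1\cdots y_kx_k.$$
Its only double cycle is $a$. Deleting two copies of $a$ leaves $k$ separate loops, so $r(h,a)=k$. Therefore $\tr(h)$ is indecomposable in $I(\Q)$ if and only if $k$ is even when $\Char\FF\neq2$, and if and only if $k\geq2$ when $\Char\FF=2$.

\subsection{Quivers with two vertices}

Let $\Q$ have two large vertices, $p$ arrows in one direction, $q$ arrows in the other, and no loops. The multidegree of a closed path of length $2k$ is a pair of multisets of $k$ arrows, one for each direction. Let $k\geq2$.
\begin{itemize}
\item If neither multiset has repetitions, there are two signatures and no double cycles.
\item If exactly one has repetitions, there is one signature and no double cycle.
\item If both have repetitions, there is one signature and the path is reducible. It is even only for $k=2$, when it is the square of a primitive path.
\end{itemize}
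Hence a minimal generating set of $I(\Q)$ consists of $pq$ traces of degree $2$, of $pq$ determinants of degree $4$, and of
$$\binom pk\binom{q+k-1}k+\binom{p+k-1}k\binom qk$$
traces of degree $2k$. Here $k$ ranges over $\{2,3\}$ if $\Char\FF\neq2$, and over all $k\geq2$ if $\Char\FF=2$.

\end{document}
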